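# Universality of the holomorphic functional calculus of R-diagonal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup, Kemp and Speicher determined the blow-up of the resolvent norm of an R-diagonal operator at its spectral radius. We show that their theorem is one case of a non-asymptotic comparison, valid for every holomorphic function, between an R-diagonal operator and the circular operator. We determine the norm of every such function of an R-diagonal operator within a factor of 4. We also extend the blow-up law, with exact constants, to free additive deformations, to irreducible matrix pencils in free R-diagonal operators, and to all powers of the resolvent.

## 1. Introduction

All random variables lie in a von Neumann algebra $\mathcal A$ with a faithful normal tracial state $\tau$. An element $a$ is *R-diagonal* if $ua$ has the same $*$-distribution as $a$, where $u$ is a Haar unitary $*$-free from $a$ [NS]. For any $b\ne0$ put
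$$v(b)=\|b\|_4^4/\|b\|_2^4-1 .$$
Let $c$ be a circular operator with $\|c\|_2=1$. Then $v(c)=1$.

### Known results

Let $a$ be R-diagonal with $\|a\|_2=1$ and $v(a)>0$. The main theorem of Haagerup, Kemp and Speicher [HKS] is
$$\|(\lambda-a)^{-1}\|\sim\sqrt{\tfrac{27}{32}\,v(a)}\;(\lambda-1)^{-3/2}\qquad(\lambda\downarrow1).\tag{1}$$
For powers, Larsen [L] proved $\|a^m\|=O(\|a\|\sqrt m)$ and $\|c^m\|^2=(m+1)^{m+1}/m^m$. Kargin's theorem on free multiplicative convolution [K] gives $\|a^m\|\sim\sqrt{e\,v(a)\,m}$. The strong Haagerup inequalities of Kemp–Speicher [KS] and de la Salle [S] extend Larsen's bound to homogeneous polynomials in several variables.

Later work treats the Brown measure and outliers of free additive deformations [BZ, HYZ], the edge singularity of the Dyson equation for variance profiles [AEK], spectra of polynomials in circular operators [M], and spectral radii of Haar unitary pencils [JRR]. To my knowledge, (1) has remained the best asymptotic result on the resolvent norm of a general R-diagonal operator, and no sharp estimate of $\|f(a)\|$ for general $f$ was known.

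### New results

Let $\mathcal O$ be the space of functions $f(z)=\sum f_mz^m$ holomorphic near the closed unit disc, and let $\|f\|_\infty$ be the supremum norm on that disc. Put
$$H_f=(f_{j+k+1})_{j,k\ge0},\qquad \mathcal D(f)=\max_{|\zeta|=1}\Big\|\frac{f(z)-f(\zeta)}{z-\zeta}\Big\|_{H^2}.$$
The Hankel matrix $H_f$ is a corner of multiplication by $f$ on $L^2(\mathbb T)$, so $\|H_f\|\le\|f\|_\infty$. The number $\mathcal D(f)^2$ is the maximum of the local Dirichlet integral of [RS].

**Theorem A.** *Let $a$ be R-diagonal with $\|a\|_2=1$, let $v=v(a)$, and let $f\in\mathcal O$. Then*
$$\Big|\,\|f(a)\|-\sqrt v\,\|f(c)\|\,\Big|\le4\,\|a\|\,\|f\|_\infty .\tag{2}$$
*This also holds for matrix-valued $f$ of any size. For scalar $f$,*
$$\max\big\{\|f\|_\infty,\ \|a\|\|H_f\|,\ \sqrt v\,\mathcal D(f)\big\}\le\|f(a)\|\le\|f\|_\infty+\|a\|\|H_f\|+2\sqrt v\,\mathcal D(f).\tag{3}$$

For $f=z^m$, (2) gives Kargin's asymptotics with an error bounded independently of $m$. For resolvents we obtain the following.

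**Theorem B.** *For $a$ as in Theorem A and every $\lambda>1$,*
$$\Big|\,\|(\lambda-a)^{-1}\|-\sqrt{\tfrac{27}{32}\,v(a)}\;(\lambda-1)^{-3/2}\Big|\le\frac{3\|a\|}{\lambda-1}.\tag{4}$$
*More generally, let $a\neq0$ be R-diagonal, let $x$ be invertible and $*$-free from $a$, and suppose that $\rho=\|a\|_2\|x^{-1}\|_2<1$. Then $x-a$ is invertible and*
$$\Big|\,\|(x-a)^{-1}\|-\|x^{-1}\|_2\sqrt{\tfrac{27}{32}\,\rho\,\big(v(a)+v(x^{-1})\big)}\;(1-\rho)^{-3/2}\Big|\le\frac{3\|a\|\|x^{-1}\|^2}{\rho(1-\rho)}.\tag{5}$$

As a bound in terms of $\|a\|$ and $\lambda\in(1,2]$, the error in (4) is optimal up to a constant. Indeed, $v(a)$ can be arbitrarily small with $\|a\|$ fixed, while (3) gives $\|(\lambda-a)^{-1}\|\ge\|a\|/(\lambda^2-1)$.

Call $a=(a_{ij})\in M_n(\mathcal A)$ an *R-diagonal matrix* if $(ua_{ij})$ and $(a_{ij})$ have the same joint $*$-distribution, for a Haar unitary $u$ that is $*$-free from the entries. Every pencil $\sum_iC_i\otimes a_i$, with $C_i\in M_n$ and $*$-free R-diagonal $a_i$, is an example. To see this, realize $a_i=u_ih_i$ with Haar unitaries $u_i$ and all factors $*$-free, and note that the $uu_i$ are again free Haar unitaries.

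Let $\mathrm{tr}$ be the normalized trace on $M_n$. Put $\mathbb E=\mathrm{id}\otimes\tau$, $\tau_n=\mathrm{tr}\otimes\tau$, and
$$\Phi(Z)=\mathbb E(a^*Za),\qquad\Psi(Z)=\mathbb E(aZa^*)\qquad(Z\in M_n).$$
These positive maps are adjoint to each other. We call $a$ *irreducible* if no corner $pM_np$, with $p\ne0,1$ a projection, is $\Phi$-invariant. We call $a$ *normalized* if $\Phi$ has spectral radius 1.

Under these two assumptions, the Perron–Frobenius theorem of [EH] says that the fixed spaces of $\Phi$ and $\Psi$ are one-dimensional, spanned by positive definite matrices $L$ and $R$ respectively. Scale them so that $\mathrm{tr}(LR)=1$, and define
$$w=\tau_n\big((a^*LaR)^2\big)-\mathrm{tr}\big((LR)^2\big),\qquad \mathbf v(a)=\mathrm{tr}(L)\,\mathrm{tr}(R)\,w .$$
For $n=1$ we have $\mathbf v(a)=v(a)$. Since $w=\|R^{1/2}(a^*La-L)R^{1/2}\|_2^2$, we have $\mathbf v(a)>0$ unless $L^{1/2}aL^{-1/2}$ is unitary.

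Let $\mathcal L=L^1(\mathbb R_+,(1+\sqrt t)\,dt)$, and write $\hat\kappa(s)=\int_0^\infty\kappa(t)e^{-ts}dt$. We use the same formula for operator arguments.

**Theorem C.** *There is a norm $\mathcal N$ on $\mathcal L$ such that, for every normalized irreducible R-diagonal matrix $a$ and every $\kappa\in\mathcal L$,*
$$\lim_{\varepsilon\downarrow0}\sqrt\varepsilon\,\Big\|\hat\kappa\Big(\frac{1-a}\varepsilon\Big)\Big\|=\sqrt{\mathbf v(a)}\;\mathcal N(\kappa).$$
*In particular, for every real $\beta>0$ there is a universal constant $\gamma_\beta>0$ with*
$$\lim_{\lambda\downarrow1}\,(\lambda-1)^{\beta+1/2}\,\|(\lambda-a)^{-\beta}\|=\gamma_\beta\sqrt{\mathbf v(a)} .$$

**Theorem D.** *Let $k\ge1$ be an integer. Define $J,E\in M_k$ by $Je_i=e_{i+1}$ for $i<k$, $Je_k=0$, and $E=e_1e_k^T$. Then $1/\gamma_k$ is the supremum of those $\sigma\geq0$ for which*
$$2Z-JZ-ZJ=\sigma E+Z^3\tag{6}$$
*has a solution with nonnegative entries. Hence $\gamma_k$ is algebraic. In particular,*
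$$\gamma_1^2=\frac{27}{32},\qquad\gamma_2^2=\min_{1<x<2}\frac{(2+3x-x^2)^5}{2048\,x^2(x-1)^4(2-x)}\qquad(\gamma_2\approx1.477).$$

Formula (1) is the case $n=\beta=1$. The proofs of Theorems A, C and D do not use [HKS].

The method is to write $a$ as a triangular $2\times2$ operator matrix with an isometry and a coisometry on the diagonal. Such matrices are familiar from the theory of Foguel operators [P]. The triangular form comes from sorting reduced words by their first letter, as in proofs of Haagerup-type inequalities. The main point is that the corner equals $\sqrt v$ times a unitary, up to a term that contributes only a Hankel matrix.

## 2. Triangular operators

Let $V$ and $W$ be isometries on separable Hilbert spaces $\mathcal K$ and $\mathcal K'$, and let $X:\mathcal K'\to\mathcal K$ be bounded. The operator matrix below has spectral radius at most 1, and for $f\in\mathcal O$,
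$$f\begin{pmatrix}V&X\\0&W^*\end{pmatrix}=\begin{pmatrix}f(V)&\Gamma_f(X)\\0&f(W^*)\end{pmatrix},\qquad\Gamma_f(X)=\sum_{j,k\ge0}f_{j+k+1}V^jXW^{*k}.\tag{7}$$
By von Neumann's inequality, the diagonal part has norm at most $\|f\|_\infty$.

**Lemma 1.**

1. *If $V^*Y=0$ and $YW=0$, then $\|\Gamma_f(Y)\|=\|H_f\|\|Y\|$.*
2. *If $A:\mathcal K\to\mathcal K'$ satisfies $W^*A=0$, then $\|\Gamma_f(VA^*)\|\le\|A\|\mathcal D(f)$. If $B:\mathcal K'\to\mathcal K$ satisfies $V^*B=0$, then $\|\Gamma_f(BW^*)\|\le\|B\|\mathcal D(f)$.*

*Proof.* The map $I_V:e_j\otimes\xi\mapsto V^j\xi$ is an isometry from $\ell^2\otimes\ker V^*$ into $\mathcal K$. Define $I_W$ in the same way. In part 1, regard $Y$ as a map $\ker W^*\to\ker V^*$. Then $\Gamma_f(Y)=I_V(H_f\otimes Y)I_W^*$.

For part 2, put $x_k(z)=\sum_{j\ge0}f_{j+k+1}z^{j+1}$. Expanding the divided difference in powers of $z$ gives
$$\mathcal D(f)^2=\max_{|\zeta|=1}\sum_k|x_k(\zeta)|^2.$$
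The operators $W^kA$ have mutually orthogonal ranges, so
$$\|\Gamma_f(VA^*)^*\xi\|^2=\sum_k\|A\,x_k(V)^*\xi\|^2.\tag{8}$$
Extend $V$ to a unitary on a larger space. The spectral theorem then bounds (8) by $\|A\|^2\mathcal D(f)^2\|\xi\|^2$. The assertion about $B$ follows by taking adjoints. ∎

Let $\ell_1,\ell_2$ be the left creation operators on the full Fock space over $\mathbb C^2$. We use two standard facts.

* One may take $c=\ell_1+\ell_2^*$. The vacuum state is a faithful trace on the algebra generated by $c$ [NS].
* If $s_1,s_2$ are isometries with $s_1^*s_2=0$ and $s_1s_1^*+s_2s_2^*\ne1$, then $\ell_i\mapsto s_i$ extends to an isomorphism of the generated $C^*$-algebras [C].

Write $f^\flat(z)=(f(z)-f(0))/z$. Since $\ell_2^*\ell_1=0$,
$$f(c)=\sum_{j,k\ge0}f_{j+k}\,\ell_1^j\ell_2^{*k}=\ell_1f^\flat(c)+f(\ell_2^*).$$
Consequently
$$\big|\|f(c)\|-\|f^\flat(c)\|\big|\le\|f\|_\infty.\tag{9}$$

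Call $(V,W,A,B)$ a *standard quadruple* if $A:\mathcal K\to\mathcal K'$ and $B:\mathcal K'\to\mathcal K$ are also isometries, $W^*A=0$, $V^*B=0$, and both $\ker W^*\cap\ker A^*$ and $\ker V^*\cap\ker B^*$ are infinite-dimensional.

For such a quadruple, let $U_0$ be a partial isometry from the first of these two spaces onto the second. Then
$$U=VA^*+BW^*+U_0:\mathcal K'\to\mathcal K$$
is unitary. The isometries $s_1=V$ and $s_2=BU^*$ satisfy the hypotheses of the second fact above, and
$$A^*=s_1^*U,\qquad B=s_2U,\qquad W=U^*s_2U.\tag{10}$$
In particular $\Gamma_f(U)=\sum f_{j+k+1}s_1^js_2^{*k}U$, so
$$\|\Gamma_f(U)\|=\|f^\flat(c)\|.\tag{11}$$

## 3. The triangular form of an R-diagonal matrix

Let $a$ be a normalized irreducible R-diagonal matrix. For Theorems A and B only the case $n=1$, $L=R=1$ is needed.

Since the trace is faithful, norms depend only on joint $*$-distributions. We may therefore assume that $a=uy$, where $y\in M_n(\mathcal B)$ and $u$ is the generator of $L(\mathbb Z)$ in the tracial free product $\mathcal B*L(\mathbb Z)$. We may also take $L^2(\mathcal B)$ separable and infinite-dimensional. We work on $\mathbb C^n\otimes L^2(\mathcal B*L(\mathbb Z))$.

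Let $P$ be the projection onto the closed span of the reduced words that begin with a positive power of $u$. Define $Q$ in the same way with negative powers. The operators $P,Q,u$ commute with $M_n$. For $b\in M_n(\mathcal B)$,
$$uQu^*=1-P,\qquad PbP=\mathbb E(b)P,\qquad QbQ=\mathbb E(b)Q,\qquad PbQ=QbP=0.\tag{12}$$
The first identity holds because $u$ maps the words beginning with a negative power of $u$ onto the words not beginning with a positive power. The others hold because a centred element of $\mathcal B$ sends a word beginning with a power of $u$ to a word beginning in $\mathcal B$.

Let $\mathcal K$ be the range of $P$ and let $\mathcal K'=\mathcal K^\perp$. Since $(1-P)aP=uQyP=0$, the space $\mathcal K$ is invariant under $a$. With $S=L^{1/2}P+R^{-1/2}(1-P)$ we get
$$SaS^{-1}=\begin{pmatrix}V&X\\0&W^*\end{pmatrix},\tag{13}$$
where
$$V=L^{1/2}aL^{-1/2}|_{\mathcal K},\qquad W=R^{1/2}a^*R^{-1/2}|_{\mathcal K'},\qquad X=PL^{1/2}aR^{1/2}|_{\mathcal K'}.$$
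Put $A=X^*V$ and $B=XW$. Put also $h=y^*Ly-L$ and $h'=yRy^*-R$, so that $\mathbb Eh=\mathbb Eh'=0$.

**Proposition 2.**

1. *$V$ and $W$ are isometries, $W^*A=0$, and $V^*B=0$.*
2. *$X=VA^*+BW^*+X_0$, where $X_0=(1-VV^*)X(1-WW^*)$.*
3. *$A^*A=L^{-1/2}\mathbb E(hRh)L^{-1/2}$ on $\mathcal K$, and $B^*B=R^{-1/2}\mathbb E(h'Lh')R^{-1/2}$ on $\mathcal K'$.*
4. *The space $\mathcal F'=\mathbb C^n\otimes L^2(\mathcal B)$ lies in $\ker W^*\cap\ker A^*$, and $\mathcal F=u\mathcal F'$ lies in $\ker V^*\cap\ker B^*$.*

*Proof.* For $Z\in M_n$, (12) gives
$$V^*ZV=L^{-1/2}\Phi(L^{1/2}ZL^{1/2})L^{-1/2},\qquad W^*ZW=R^{-1/2}\Psi(R^{1/2}ZR^{1/2})R^{-1/2}.\tag{14}$$
Taking $Z=1$ shows that $V$ and $W$ are isometries. Again by (12),
$$A=(1-P)R^{1/2}y^*LyL^{-1/2}P=R^{1/2}hL^{-1/2}P,$$
$$B=u(1-Q)L^{1/2}yRy^*R^{-1/2}Qu^*=uL^{1/2}h'R^{-1/2}Qu^*.$$
These formulas give part 3.

The operator $V^*B$ has the form $PbQu^*$ with $b\in M_n(\mathcal B)$, so it vanishes. As $V^*B=V^*XW=A^*W$, parts 1 and 2 follow.

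Finally, $\mathcal F'$ is invariant under $M_n(\mathcal B)$ and is annihilated by $P$ and $Q$. Hence $\mathcal F'\subset\mathcal K'$ and $\mathcal F\subset\mathcal K$. On $\mathcal F'$, each of $W^*$, $A^*$, $V^*u$, $B^*u$ has the form $Pb$ or $uQb$. This proves part 4. ∎

By Lemma 1,
$$\|\Gamma_f(X)\|\le(\|A\|+\|B\|)\,\mathcal D(f)+\|X\|\|H_f\|.\tag{15}$$
Since $\mathcal D(z^m)=\sqrt m$, it follows that
$$\|a^m\|\le C_a(1+\sqrt m).\tag{16}$$

## 4. Proofs of Theorems A and B

Here $n=1$ and $S=1$. Proposition 2 gives $A^*A=v$ and $B^*B=v$. Also $\|X\|\le\|a\|$, and $1+v=\|a\|_4^4\le\|a\|^2$.

**Proof of (2).** Suppose $v>0$. Then $(V,W,A/\sqrt v,B/\sqrt v)$ is a standard quadruple. With $U$ its unitary,
$$X=\sqrt v\,U+Y,\qquad Y=X_0-\sqrt v\,U_0 .$$
We have $V^*Y=0$, $YW=0$ and $\|Y\|\le2\|a\|$. By (11) and Lemma 1,
$$\big|\|\Gamma_f(X)\|-\sqrt v\,\|f^\flat(c)\|\big|\le2\|a\|\|H_f\|.$$
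If $v=0$, then $X=X_0$ and the same inequality holds.

For $b\in\mathcal B$ and $\xi\in\mathcal K$, (12) gives $\|b\xi\|=\|b\|_2\|\xi\|$. Since $\Gamma_f(X)$ has range in $\mathcal K$, (7) yields
$$\Big|\|bf(a)\|-\|b\|_2\sqrt v\,\|f^\flat(c)\|\Big|\le\|b\|\big(\|f\|_\infty+2\|a\|\|H_f\|\big).\tag{17}$$
Take $b=1$ and use (9). The total error is at most $(1+2\|a\|+\sqrt v)\|f\|_\infty\le4\|a\|\|f\|_\infty$.

The proof is unchanged for matrix-valued $f$. Von Neumann's inequality, the bound $\|H_f\|\le\|f\|_\infty$ and Lemma 1(1) all hold with matrix coefficients, and $*$-isomorphisms are completely isometric. ∎

**Proof of (3).** The upper bound follows from (7) and (15). For the lower bounds we may assume, by approximation, that $f$ is a polynomial of degree $d$.

Fix a unit vector $\eta\in\mathcal F$. The vectors $V^j\eta$ are orthonormal, so $V$ contains a unilateral shift. Thus $\|f(a)\|\ge\|f(V)\|=\|f\|_\infty$.

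Next let $\xi=V^dp(V)\eta$, where $p$ is a polynomial with $\|p\|_{H^2}=1$. For $j<d$ the vector $V^{*j}\xi$ lies in the range of $V$, so $X^*V^{*j}\xi=AV^{*(j+1)}\xi$. Hence $\Gamma_f(X)^*\xi=\Gamma_f(VA^*)^*\xi$. Since $\deg x_k\le d$, (8) gives
$$\|\Gamma_f(X)^*\xi\|^2=v\int_{\mathbb T}|p(\zeta)|^2\sum_k|x_k(\zeta)|^2\,\frac{|d\zeta|}{2\pi}.$$
Letting $|p|^2$ run through translated Fejér kernels gives $\|f(a)\|\ge\sqrt v\,\mathcal D(f)$.

Finally, by Proposition 2, $\Gamma_f(VA^*)$ vanishes on $\bigoplus_kW^k\mathcal F'$, and $\Gamma_f(BW^*)^*$ vanishes on $\bigoplus_jV^j\mathcal F$. The compression of $\Gamma_f(X)$ between these two spaces is therefore $H_f\otimes X|_{\mathcal F'}$. Here $X|_{\mathcal F'}:\mathcal F'\to\mathcal F$ is the map $\xi\mapsto uy\xi$, which has norm $\|y\|=\|a\|$. Thus $\|f(a)\|\ge\|a\|\|H_f\|$. ∎

**Proof of Theorem B.** We use the computation for the circular operator in [HKS, §2.2]. With $m=\lambda^2-1$, the spectrum of $|\lambda-c|^2$ is $[s^-,s^+]$, where
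$$s^\pm=\frac{27+36m+8m^2\pm(9+8m)^{3/2}}{8(m+1)}.$$
Since $s^+s^-=m^3/\lambda^2$, this gives
$$\|(\lambda-c)^{-1}\|=\lambda\,\|\lambda-c\|\,(\lambda^2-1)^{-3/2}.$$
Letting $\lambda\downarrow1$ in $s^+$ gives $\|1-c\|=\sqrt{27}/2$.

Let $f(z)=(\lambda-z)^{-1}$, $\varepsilon=\lambda-1$ and $\gamma=\sqrt{27/32}$. Then $f^\flat=f/\lambda$, $\|f\|_\infty=1/\varepsilon$, and $\|H_f\|=1/(\lambda^2-1)\le1/(2\varepsilon)$. Since $\big|\|\lambda-c\|-\|1-c\|\big|\le\varepsilon$,
$$\big|\varepsilon^{3/2}\|f^\flat(c)\|-\gamma\big|\le\frac{\varepsilon}{(2+\varepsilon)^{3/2}}+\gamma\min\{1,\tfrac34\varepsilon\}\le\Big(3^{-3/2}+\tfrac{\sqrt3}2\gamma\Big)\sqrt\varepsilon\le\sqrt\varepsilon .$$
Combining this with (17), we obtain for $b\in\mathcal B$
$$\Big|\|b(\lambda-a)^{-1}\|-\gamma\|b\|_2\sqrt{v(a)}\,\varepsilon^{-3/2}\Big|\le3\|b\|\|a\|/\varepsilon.\tag{18}$$
The case $b=1$ is (4).

For (5), choose $\mathcal B$ containing $a$ and $x$. The pairs $(a,x)$ and $(ua,x)$ have the same joint $*$-distribution. Put $b=x^{-1}$, $\lambda=1/\rho$ and $a'=u(ab/\rho)$. Then $\|a'\|_2=1$, and $x-ua=\rho(\lambda-a')x$ has inverse $\lambda b(\lambda-a')^{-1}$.

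For free $p,q$ of trace 1 one has $\tau(pqpq)=\tau(p^2)+\tau(q^2)-1$. Applied to the normalizations of $a^*a$ and $bb^*$, this gives $v(a')=v(a)+v(b)$. Now apply (18) to $a'$, with $\varepsilon=(1-\rho)/\rho$ and $\|a'\|\le\|a\|\|b\|/\rho$. ∎

## 5. Proof of Theorem C

For $n>1$ the operators $A^*A$ and $B^*B$ need not be scalar. We show that they can be replaced by scalars on almost invariant vectors. Define
$$\omega(Z)=\mathrm{tr}(L^{1/2}ZL^{1/2}R),\qquad\omega'(Z)=\mathrm{tr}(R^{1/2}ZR^{1/2}L).$$
By Proposition 2(3) and traciality,
$$\omega(A^*A)=\omega'(B^*B)=w,\qquad\omega(L^{-1})=\mathrm{tr}R,\qquad\omega'(R^{-1})=\mathrm{tr}L.\tag{19}$$
All operator limits in this section are in norm.

**Lemma 3.** *Let $T_\varepsilon$ be a bounded family of operators into $\mathcal K$ with $(1-V)T_\varepsilon\to0$. Then $T_\varepsilon^*(Z-\omega(Z))T_\varepsilon\to0$ for every $Z\in M_n$. The same holds for $\mathcal K',W,\omega'$.*

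*Proof.* Since $\ker(1-\Psi)=\mathbb CR$, the range of $1-\Phi$ is $\{Y:\mathrm{tr}(YR)=0\}$. It therefore contains $L^{1/2}(Z-\omega(Z))L^{1/2}$. By (14), there is $Y\in M_n$ with
$$Z-\omega(Z)=Y-V^*YV=(1-V)^*Y+V^*Y(1-V).$$
This proves the first assertion. The second is symmetric. ∎

**Lemma 4.** *Let $Y:\mathcal K\to\mathcal K'$ and $Z:\mathcal K\to\mathcal K$ be bounded, and put $d=\|Y^*Y-Z^*Z\|^{1/2}$. Let $\mathcal G\subset\mathcal K'$ be an infinite-dimensional closed subspace orthogonal to $\operatorname{ran}Y$. Then there is an isometry $I:\mathcal K\to\overline{\operatorname{ran}Y}\oplus\mathcal G$ with $\|Y-IZ\|\le2d$.*

*Proof.* Take polar decompositions $Y=U_1|Y|$ and $Z=U_2|Z|$. Operator monotonicity of the square root gives $\||Y|-|Z|\|\le d$. The contraction $C=U_1U_2^*$ therefore satisfies $\|Y-CZ\|\le d$. Moreover,
$$\|(1-C^*C)^{1/2}Z\|=\|(1-U_1^*U_1)|Z|\|=\|(1-U_1^*U_1)(|Z|-|Y|)\|\le d.$$
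Take $I=C+\iota(1-C^*C)^{1/2}$, where $\iota:\mathcal K\to\mathcal G$ is any isometry. ∎

We first prove the theorem for $\kappa$ in the span of the functions $t^me^{-t}$, $m\ge0$. Then $\hat\kappa(s)=q(1/(1+s))$ for a polynomial $q$. Let $f_\varepsilon(z)=\hat\kappa((1-z)/\varepsilon)$, which lies in $\mathcal O$.

**Step 1: a Möbius change of variable.** Put
$$\alpha=\frac1{1+\varepsilon},\qquad\delta=\sqrt{1-\alpha^2},\qquad\phi(z)=\frac{z-\alpha}{1-\alpha z}.$$
Then $f_\varepsilon=g_\varepsilon\circ\phi$, where $g_\varepsilon(z)=q\big(\frac{1+\alpha z}{1+\alpha}\big)$. These polynomials have bounded degree and converge to $g(z)=q\big(\frac{1+z}2\big)$.

The operators $V_\varepsilon=\phi(V)$ and $W_\varepsilon=\phi(W)$ are isometries. Put
$$\Omega=\delta(1-\alpha V)^{-1},\qquad\Omega'=\delta(1-\alpha W)^{-1}.$$
For $\xi\in\ker V^*$, the geometric series shows that $\|\Omega\xi\|=\|\xi\|$ and $V^*\Omega\xi=\alpha\Omega\xi$. So $\Omega$ maps $\ker V^*$ isometrically into $\ker V_\varepsilon^*$. Also
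$$V_\varepsilon+\alpha=\delta\Omega V,\qquad\|(1-V)\Omega\|\le2\delta,\qquad\delta\|\Omega\|\le2.\tag{20}$$
The same statements hold for $W$ and $\Omega'$.

The Taylor coefficients of $\phi$ are $\delta^2\alpha^{m-1}$ for $m\ge1$, so $\Gamma_\phi(X)=\Omega X\Omega'^*$. Put $X_\varepsilon=\delta\,\Omega X\Omega'^*$. Applying (7) first to $\phi$ and then to $g_\varepsilon$ gives
$$T_\varepsilon:=\delta\,\Gamma_{f_\varepsilon}(X)=\sum_{j,k}(g_\varepsilon)_{j+k+1}V_\varepsilon^jX_\varepsilon W_\varepsilon^{*k}.\tag{21}$$
We have $\|\Omega X_0\Omega'^*\|=\|X_0\|$. So Proposition 2(2) and (20) give
$$X_\varepsilon=(V_\varepsilon+\alpha)(\Omega'A)^*+\Omega B(W_\varepsilon+\alpha)^*+O(\delta).\tag{22}$$

**Step 2: replacing $A$ and $B$ by isometries.** The operator $N_\varepsilon=(V_\varepsilon+\alpha)^*=\delta V^*\Omega^*$ has norm at most 2. Moreover,
$$(1-V)N_\varepsilon=\delta(V^*-1)\Omega^*+\delta(1-VV^*)\Omega^*$$
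has norm at most $2\delta^2+\delta$. Lemma 3 and (19) give $N_\varepsilon^*(A^*A-w)N_\varepsilon\to0$.

Choose a closed subspace $\mathcal G\subset\mathcal F'$ of infinite dimension and infinite codimension in $\mathcal F'$. Apply Lemma 4 to $AN_\varepsilon$ and $\sqrt wN_\varepsilon$. We obtain isometries
$$A_\varepsilon:\mathcal K\to\overline{\operatorname{ran}A}\oplus\mathcal G\subset\ker W^*\qquad\text{with}\qquad(A-\sqrt wA_\varepsilon)N_\varepsilon\to0.$$
Construct $B_\varepsilon$ symmetrically, and put $\hat A=\Omega'A_\varepsilon$ and $\hat B=\Omega B_\varepsilon$.

Then $(V_\varepsilon,W_\varepsilon,\hat A,\hat B)$ is a standard quadruple. For the dimension condition, note that $\ker W_\varepsilon^*\cap\ker\hat A^*$ contains $\Omega'(\mathcal F'\ominus\mathcal G)$, and similarly on the other side. Formula (22) becomes
$$X_\varepsilon=\sqrt w\,\big[(V_\varepsilon+1)\hat A^*+\hat B(W_\varepsilon^*+1)\big]+o(1).$$
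By (10), (21) and the isomorphism $\ell_i\mapsto s_i$, we conclude that $\|T_\varepsilon\|\to\sqrt w\,\nu(g)$, where
$$\nu(g)=\Big\|\sum_{j,k}g_{j+k+1}\,\ell_1^j\big[(\ell_1+1)\ell_1^*+\ell_2(\ell_2^*+1)\big]\ell_2^{*k}\Big\|.$$
This number does not depend on $a$.

**Step 3: undoing the similarity.** By (20), both $\|(1-V)X_\varepsilon\|$ and $\|(1-W)X_\varepsilon^*\|$ are at most $4\delta\|X\|$. Since $V$ commutes with $V_\varepsilon$ and $W$ with $W_\varepsilon$, (21) gives $(1-V)T_\varepsilon\to0$ and $(1-W)T_\varepsilon^*\to0$. Two applications of Lemma 3 yield
$$\|L^{-1/2}T_\varepsilon R^{-1/2}\|^2=\mathrm{tr}R\;\|T_\varepsilon R^{-1/2}\|^2+o(1)=\mathrm{tr}R\;\mathrm{tr}L\;\|T_\varepsilon\|^2+o(1).$$
By (13), the corner of $f_\varepsilon(a)$ is $\delta^{-1}L^{-1/2}T_\varepsilon R^{-1/2}$. Its diagonal part stays bounded, because $\|f_\varepsilon\|_\infty\le\|\kappa\|_{L^1}$. Since $\delta^2\sim2\varepsilon$,
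$$\sqrt\varepsilon\,\|f_\varepsilon(a)\|\to\sqrt{\mathbf v(a)}\;\mathcal N(\kappa),\qquad\text{where }\ \mathcal N(\kappa):=\nu(g)/\sqrt2 .$$

**Step 4: general $\kappa$.** By (16) and Jensen's inequality, $\|e^{s(a-1)}\|\le C_a(1+\sqrt s)$ for $s\ge0$. So for $\varepsilon\le1$ the seminorms
$$\kappa\mapsto\sqrt\varepsilon\,\|\hat\kappa((1-a)/\varepsilon)\|$$
are well defined on $\mathcal L$ and are bounded by $C_a\|\kappa\|_{\mathcal L}$.

The functions $t^me^{-t}$ span a dense subspace of $\mathcal L$. Indeed, an annihilating functional is given by a function of growth $O(1+\sqrt t)$ whose Laplace transform vanishes to infinite order at 1, and such a function is zero. Hence $\mathcal N$ extends to a continuous seminorm on $\mathcal L$, and the limit formula holds on all of $\mathcal L$.

It remains to show that $\mathcal N$ is a norm. For $\kappa$ in the dense subspace, (3) gives
$$\varepsilon\|f_\varepsilon(c)\|^2\ge\frac\varepsilon{2\pi}\int_{-\pi}^\pi\frac{|f_\varepsilon(e^{i\theta})-f_\varepsilon(1)|^2}{|e^{i\theta}-1|^2}\,d\theta.$$
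Substituting $\theta=-\varepsilon x$ and using Fatou's lemma, we get
$$\mathcal N(\kappa)^2\ge\frac1{2\pi}\int_{\mathbb R}\frac{|\hat\kappa(ix)-\hat\kappa(0)|^2}{x^2}\,dx.$$
A second use of Fatou's lemma extends this inequality to all $\kappa\in\mathcal L$. The right side is positive unless $\kappa=0$.

The statement about $(\lambda-a)^{-\beta}$ is the case $\hat\kappa(s)=(1+s)^{-\beta}$, in which $\kappa$ is a multiple of $t^{\beta-1}e^{-t}$. ∎

## 6. Proof of Theorem D

By Theorem C we may take $a=c$. Inequalities between matrices in this section are entrywise.

**A generating function.** Put $\lambda=1+\varepsilon$, $\Lambda=\lambda-\varepsilon J$ and $D=\Lambda^{-1}\ge0$. Let
$$\mathbf g=(\Lambda-c)^{-1}=\sum_{j<k}\varepsilon^jJ^j(\lambda-c)^{-j-1},\qquad\mathbf g'=(\Lambda-c^*)^{-1}.$$
Then $r:=e_k^T\mathbf ge_1=\varepsilon^{k-1}(\lambda-c)^{-k}$ and $e_k^T\mathbf g'e_1=r^*$. By Theorem C,
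$$\sigma_\varepsilon:=\varepsilon^{-3/2}\|r\|^{-1}\to1/\gamma_k .$$
For small $t$ define
$$b=\begin{pmatrix}\Lambda&-tE\\-tE&\Lambda\end{pmatrix},\qquad\mathbf s=\begin{pmatrix}c\,1_k&0\\0&c^*1_k\end{pmatrix},\qquad G=\mathbb E\big[(b-\mathbf s)^{-1}\big].$$
Since $c$ and $c^*$ have the same $*$-distribution, $G_{21}=G_{12}$. Expanding in $t$ gives
$$G_{12}(t)=t\,\mathbb E\big[\mathbf ge_1(1-t^2r^*r)^{-1}e_k^T\mathbf g'\big].\tag{23}$$
This power series has nonnegative coefficients, because $\mathbf g=\sum_mD^{m+1}c^m$, $\mathbf g'=\sum_mD^{m+1}c^{*m}$, and all $*$-moments of $c$ are nonnegative. It converges for $|t|<1/\|r\|$. Its $(k,1)$ entry is $\sum_pt^{2p+1}\tau((rr^*)^{p+1})$, so its radius of convergence is exactly $1/\|r\|$.

The powers of $c$ are orthonormal in $L^2$, and $\varepsilon\le|\lambda-z|$ on the unit circle. Hence every entry of $\mathbf g$ and $\mathbf g'$ has $L^2$-norm at most $\|(\lambda-z)^{-1}\|_{H^2}\le(2\varepsilon)^{-1/2}$. Therefore, for $0\le t<1/\|r\|$,
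$$G_{12}(t)_{ij}\le\frac t{2\varepsilon(1-t^2\|r\|^2)}.\tag{24}$$

**The Dyson equation.** We have the standard identity $(b-\mathbb E[\mathbf sG\mathbf s])G=1$; see [MS, Ch. 9]. For matrices $b$ with $\|b^{-1}\|$ small, it follows from the expansion of circular moments in non-crossing pairings. It extends to our $b$ by analytic continuation, since $b|_{t=0}+x-\mathbf s$ is invertible for all $x\ge0$.

Here $\mathbb E[\mathbf sG\mathbf s]$ is the block off-diagonal part of $G$. With $Y=tE+G_{12}$, the identity says that $G$ is the inverse of $\left(\begin{smallmatrix}\Lambda&-Y\\-Y&\Lambda\end{smallmatrix}\right)$. Hence
$$Y=tE+\sum_{m\ge0}D(YD)^{2m+1}.$$
Set $t=\varepsilon^{3/2}\sigma$ and $Y=\sqrt\varepsilon\,Z_\varepsilon(\sigma)$. The series $Z_\varepsilon$ has radius of convergence $\sigma_\varepsilon$ and solves
$$Z=\Theta_\varepsilon(\sigma,Z):=\mathcal S_\varepsilon\Big(\sigma E+\sum_{m\ge1}\varepsilon^{m-1}D(ZD)^{2m+1}\Big),\qquad\mathcal S_\varepsilon(M)=\varepsilon\sum_{j\ge0}D^jMD^j.$$
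All coefficients are nonnegative. So this identity of power series holds numerically at every $\sigma\ge0$ where $Z_\varepsilon$ converges. Also, the iterates of $\Theta_\varepsilon(\sigma,\cdot)$ starting at 0 increase coefficientwise to $Z_\varepsilon(\sigma)$. Thus $Z_\varepsilon(\sigma)$ converges whenever some $Z\ge0$ satisfies $\Theta_\varepsilon(\sigma,Z)\le Z$.

As $\varepsilon\to0$,
$$\mathcal S_\varepsilon^{-1}(Z)=(Z-DZD)/\varepsilon\to2Z-JZ-ZJ.$$
The limiting map has inverse $\mathcal S_0(M)=\int_0^\infty e^{-2x}e^{xJ}Me^{xJ}dx$. So $\Theta_\varepsilon\to\Theta_0$ locally uniformly, where
$$\Theta_0(\sigma,Z)=\mathcal S_0(\sigma E+Z^3).$$
The fixed points of $\Theta_0(\sigma,\cdot)$ are the solutions of (6). Note that every entry of $\mathcal S_0(E)$ is strictly positive.

**Identification of $\gamma_k$.** Suppose $Z\ge0$ solves (6) for some $\sigma>0$, and let $0<\sigma'<\sigma$. Then $\Theta_0(\sigma',Z)<Z$ in every entry. Hence $\Theta_\varepsilon(\sigma',Z)\le Z$ for small $\varepsilon$, which gives $\sigma'\le\sigma_\varepsilon$. It follows that $\sigma\le1/\gamma_k$.

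Conversely, let $0\le\sigma<1/\gamma_k$. By (24), $Z_\varepsilon(\sigma)$ stays bounded as $\varepsilon\to0$. Any limit point is a nonnegative solution of (6).

This proves the characterization of $\gamma_k$. By the Tarski–Seidenberg theorem, the set of admissible $\sigma$ is semialgebraic over $\mathbb Q$. Its supremum is therefore algebraic.

**The cases $k=1,2$.** For $k=1$ we get $1/\gamma_1=\max_{Z\ge0}(2Z-Z^3)=\sqrt{32/27}$.

Let $k=2$ and $\sigma>0$. If (6) has a nonnegative solution, the iterates of $\Theta_0(\sigma,\cdot)$ from 0 converge to one. These iterates have equal diagonal entries. So it suffices to consider $Z=\left(\begin{smallmatrix}p&q\\q'&p\end{smallmatrix}\right)$ with $p,q,q'>0$. With $\mu=2-3p^2-qq'$, equation (6) reads
$$q=p(2-p^2-3qq'),\qquad\sigma=q\mu,\qquad2p=q'\mu .$$
Put $x=qq'/p^2$ and $\Delta=2+3x-x^2$. The third equation gives $q=xp\mu/2$. The first then gives
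$$p^2=\frac{2(2-x)}\Delta,\qquad\mu=\frac{8(x-1)}\Delta .$$
Both are positive exactly when $1<x<2$, and every such $x$ yields a solution. Finally,
$$\sigma^2=\frac{x^2p^2\mu^4}4=\frac{2048\,x^2(x-1)^4(2-x)}{\Delta^5}.$$
Maximizing over $x$ gives the stated value of $\gamma_2$. ∎
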